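\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{numero}[theorem]{}

\begin{document}

\title[$n$-quasi-abelian categories and $n$-tilting torsion classes]
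{$n$-quasi-abelian categories and $n$-tilting torsion classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Fiorot identifies $n$-quasi-abelian categories with $n$-tilting
torsion classes, with $n$-cotilting torsion-free classes, and with the
intersections of the hearts of $n$-tilting pairs of $t$-structures.

We give a short proof, which uses only the basic formalism of derived categories
and $t$-structures. The left and right $t$-structures are obtained by adding direct
summands to the terms of a complex. Their uniqueness follows from a single stupid
truncation, and this takes the place of the tilting theorem used in the original
argument. It also shows that the tilting hypothesis on the pair of $t$-structures
is redundant.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

Tilting a $t$-structure at a torsion pair goes back to Beilinson, Bernstein and
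Deligne \cite{BBD} and to Happel, Reiten and Smal{\o} \cite{HRS}. When the torsion
class cogenerates, the old and the new heart are derived equivalent. Schneiders
\cite{Sch} studied a left and a right $t$-structure on the derived category of a
quasi-abelian category. Rump \cite{Ru01} and Bondal and Van den Bergh \cite{BV}
recognised the quasi-abelian categories as exactly the tilting torsion classes.

Fiorot \cite[Th.~6.15]{Fi} extended these results to $t$-structures which are $n$
steps apart. For an exact category $\cE$, it amounts to the same thing to be an
$n$-cotilting torsion-free class, to be an $n$-tilting torsion class, to be
$n$-quasi-abelian, or to be the intersection of the hearts of an $n$-tilting pair of
$t$-structures on $D(\cE)$. The pair and the two ambient abelian categories are
determined by $\cE$.

\subsection{}
We prove this theorem in full, for unbounded derived categories
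(Theorem~\ref{T:main}). The proof gives a little more: two $t$-structures on
$D(\cE)$ which are at most $n$ steps apart, and whose hearts meet in $\cE$,
automatically form an $n$-tilting pair. The other results of \cite{Fi}, on coherent
functors and on flops, are not treated here.

\subsection{}
The known argument has three substantial parts. Each is replaced by a few lines.

The first is the construction of the left $t$-structure. In
\cite[Lem.~6.3, 6.4]{Fi} one shows that the aisle is closed under extensions, lifts
morphisms and homotopies through two towers of pull-backs, and glues truncations
in a $3\times3$ diagram. Lawson, Letz and Sauter \cite[\S\S2--3]{LLS} have recently
studied the same aisle for any exact category, and their comparison lemmas also use
such towers. We instead enlarge a complex by direct summands. This yields the
orthogonality (Lemma~\ref{L:orth}) and the truncation triangle of an arbitrary
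complex (Proposition~\ref{P:exist}), with no lifting of homotopies and no gluing.

The second is the identification of a given pair of $t$-structures with the right
and left ones. In \cite{Fi} it rests on the tilting theorem of Fiorot, Mattiello and
Saor\'in \cite[Th.~1.5]{FMS}. We obtain it from one stupid truncation
(Proposition~\ref{P:unique}), and the equivalences of that theorem come out as a
consequence (Corollary~\ref{C:tilt}).

The third is the unbounded derived equivalence between $\cE$ and an ambient abelian
category, which \cite{Fi} quotes from \cite[Prop.~13.2.6]{KS} (see \cite{HvR} for a
more general form). We prove it by taking an $n$-th syzygy in the category of
complexes (Proposition~\ref{P:der}).

\subsection{}
The contribution lies in the proofs and their arrangement. Except for
Proposition~\ref{P:unique} and the redundancy just mentioned, for which we know no
reference in this generality, the statements below are essentially known.

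Pre-kernels are the Ext-kernels of Rump \cite{Ru21}, from whom we take the term
``left exact''. The orthogonal described in Lemma~\ref{L:orth} is determined in
\cite[\S3.1]{LLS}, and that paper also characterises when one obtains a
$t$-structure. For categories with kernels see \cite{HKRW}.
Lemma~\ref{L:hom}(1) is \cite[Lem.~A.6]{Fi}, Lemma~\ref{L:dict}(1) is a case of a
lemma in \cite[\S1]{LLS}, and Lemma~\ref{L:shift} is the dimension shifting of
\cite[Lem.~1.2]{FMS}. Two of our devices are classical: killing cohomology by
attaching cells, and resolving a complex by complexes with terms in a resolving
subcategory (compare \cite[App.~A]{Po}). Ambient categories can also be built from
functor categories \cite{Ru20,LLS}; we need no functor category and no embedding
theorem. The general facts used without proof are listed in Appendix~\ref{App}.

\section{Left and right $t$-structures}

In this section $\cE$ is an exact category. As throughout \cite{Fi}, it is assumed to
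be projectively complete (idempotents split), and its derived category $D(\cE)$ is
assumed to have Hom sets. Subcategories are additive, full and closed under
isomorphisms.

\begin{numero}{\bf Notation.}
We write $\Hom_K$ and $\Hom_D$ for morphisms in the homotopy category $K(\cE)$ and
in $D(\cE)$, and qis for quasi-isomorphism. The complexes vanishing in degrees $>i$
(resp. $<i$) form the class $C^{\le i}$ (resp. $C^{\ge i}$). The \emph{stupid}
truncations of a complex $X$ are $X^{\le i}$ and $X^{\ge i}$.

Let $\cL^{\le0}$ and $\cR^{\ge0}$ be the closures of $C^{\le0}$ and $C^{\ge0}$ under
isomorphism in $D(\cE)$, and put
\[
\cL^{\ge1}:=(\cL^{\le0})^{\perp},\qquad \cR^{\le-1}:={}^{\perp}(\cR^{\ge0}).
\]
The other indices are defined by shifting. Passing to $\cE^{\circ}$ and changing the
sign of the degrees exchanges $\cL$ and $\cR$, so every result below has a dual.
\end{numero}

\begin{definition}(\cite[Def.~6.1]{Fi}).
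Let $K\xrightarrow{u}E\xrightarrow{f}F$ be morphisms of $\cE$ with $fu=0$. Then $u$
is a \emph{pre-kernel} of $f$ if, for every $j\colon X\to E$ with $fj=0$, there are a
deflation $p\colon M\to X$ and a morphism $k\colon M\to K$ with $jp=uk$.
\emph{Pre-cokernels} are defined dually. A complex $Y$ is \emph{left exact in degree
$i$} if $d_Y^{i-1}$ is a pre-kernel of $d_Y^i$.
\end{definition}

\begin{lemma}\label{L:roof}
Let $P\in C^{\le0}$ and let $X\to P$ be a qis. There is a qis $P'\to X$ with
$P'\in C^{\le0}$. Consequently, for every complex $Y$,
\[
\Hom_D(P,Y)=\varinjlim \Hom_K(P',Y),
\]
where the colimit runs over the qis $P'\to P$ with $P'\in C^{\le0}$.
\end{lemma}

\begin{proof}
Up to isomorphism in $K(\cE)$ we have $X=\Cone(u)[-1]$, for a chain map
$u\colon P\to N$ with $N$ acyclic. Since $P^1=0$, the map $u$ factors through the
acyclic complex $N'=[\cdots\to N^{-2}\to N^{-1}\to Z]$, where $Z=\Ker d_N^0$. Hence
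$X':=\Cone(P\to N')[-1]\to X$ is a qis. The complex $X'$ ends, in degrees $0$ and
$1$, with $P^0\oplus N^{-1}\to Z$, which is a deflation by \ref{A:ex}. To obtain $P'$,
replace these two terms by the kernel, placed in degree $0$.
\end{proof}

\begin{lemma}\label{L:hom}
\begin{enumerate}
\item For $P\in C^{\le0}$ and $Q\in C^{\ge0}$ we have $\Hom_K(P,Q)=\Hom_D(P,Q)$.
In particular $\cE$ is a full subcategory of $D(\cE)$.
\item $\cL^{\le0}\cap\cR^{\ge0}=\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P'\to P$ be a qis with $P'\in C^{\le0}$. Its cone $N$ is acyclic and lies in
$C^{\le0}$, so $d_N^{-1}$ is a cokernel of $d_N^{-2}$. It follows that every chain map
$N\to Q$ is zero. Likewise, a chain map $f\colon N\to Q[1]$ has $f^{-1}=hd_N^{-1}$
for some $h$, and $h$ is a null-homotopy of $f$ because $d_N^{-1}$ is epic. Thus
$\Hom_K(P,Q)\to\Hom_K(P',Q)$ is bijective, and Lemma~\ref{L:roof} applies.

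(2) By (1), an isomorphism $P\to Q$ in $D(\cE)$ is a chain map. Its cone
\[
\cdots\to P^{-1}\to P^0\to Q^0\to Q^1\to\cdots
\]
is acyclic. So $P^0\to Q^0$ has an image $Z\in\cE$, and $P\to Z$ is a qis.
\end{proof}

\begin{lemma}\label{L:orth}
For a complex $Y$ the following are equivalent:
\begin{enumerate}
\item[(a)] $Y$ is left exact in all degrees $\le0$;
\item[(b)] $Y\in\cL^{\ge1}$;
\item[(c)] $\Hom_D(E[i],Y)=0$ for all $E\in\cE$ and $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma~\ref{L:roof} it suffices to show that every chain map
$f\colon P\to Y$ with $P\in C^{\le0}$ factors through an acyclic complex. We enlarge
$P$ to an acyclic complex $N\in C^{\le0}$, and extend $f$ to $g\colon N\to Y$, by
descending induction. Start with $N^0=Z^0=P^0$ and $g^0=f^0$.

Suppose that $N$ and $g$ are defined in degrees $\ge i$, and that $d_N^i$ has a kernel
$Z^i$. The restriction of $g^i$ to $Z^i$ is killed by $d_Y^i$. By (a) there are a
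deflation $p\colon M\to Z^i$ and a map $k\colon M\to Y^{i-1}$ with
$g^i|_{Z^i}\,p=d_Y^{i-1}k$. The composite $P^{i-1}\to P^i\to N^i$ factors through a
map $a\colon P^{i-1}\to Z^i$. Put
\[
N^{i-1}=P^{i-1}\oplus M,\qquad
d_N^{i-1}\colon N^{i-1}\xrightarrow{(a,\,p)}Z^i\to N^i,\qquad
g^{i-1}=(f^{i-1},k).
\]
Then $g^id_N^{i-1}=d_Y^{i-1}g^{i-1}$. Since $(a,p)$ is a deflation (\ref{A:ex}), there
is a conflation $Z^{i-1}\to N^{i-1}\to Z^i$. So the induction continues, and the
resulting complex $N$ is acyclic.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $i\ge0$ and let $j\colon E\to Y^{-i}$ satisfy $d_Yj=0$. The
chain map $j\colon E[i]\to Y$ vanishes in $D(\cE)$. By Lemma~\ref{L:roof} there is a
qis $s\colon P'\to E[i]$, with $P'\in C^{\le-i}$, such that $js$ is null-homotopic.
Then $s^{-i}$ is a deflation, and $js^{-i}$ factors through $d_Y^{-i-1}$.
\end{proof}

\begin{proposition}\label{P:exist}
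If $\cE$ has pre-kernels, then $\cL=(\cL^{\le0},\cL^{\ge0})$ is a $t$-structure on
$D(\cE)$.
\end{proposition}

\begin{proof}
Only the truncation triangle of a complex $X$ has to be constructed. Define a complex
$Y\supseteq X$ as follows. In degrees $\ge0$ it coincides with $X$. For
$i=0,-1,-2,\dots$ choose a pre-kernel $u^i\colon U^i\to Y^i$ of $d_Y^i$, and put
\[
Y^{i-1}=X^{i-1}\oplus U^i,\qquad d_Y^{i-1}=(d_X^{i-1},u^i).
\]
Then $Y$ is left exact in all degrees $\le0$, so $Y\in\cL^{\ge1}$ by
Lemma~\ref{L:orth}. The inclusion $X\to Y$ splits in each degree and
$Y/X\in C^{\le-1}$. Hence $(Y/X)[-1]\to X\to Y\xrightarrow{+}$ is the required
triangle.
\end{proof}

We call $\cL$ the \emph{left} $t$-structure and denote its heart by $\cL\cH(\cE)$.
Dually, pre-cokernels give the \emph{right} $t$-structure $\cR$, with heart
$\cR\cH(\cE)$.

\begin{proposition}\label{P:unique}
Let $\cD$ and $\cT$ be $t$-structures on $D(\cE)$ with
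$\cT^{\le0}\cap\cD^{\ge0}=\cE$. Then $\cT=\cL$ and $\cD=\cR$.
\end{proposition}

\begin{proof}
Since $\cE\subseteq\cT^{\le0}$, the implication (c)$\Rightarrow$(b) of
Lemma~\ref{L:orth} gives $\cT^{\ge1}\subseteq\cL^{\ge1}$, hence
$\cL^{\le0}\subseteq\cT^{\le0}$. Dually $\cR^{\ge0}\subseteq\cD^{\ge0}$.

Let $X\in\cT^{\le0}$ and consider the triangle
\[
X^{\le-1}[-1]\to X^{\ge0}\to X\xrightarrow{+}.
\]
Its first term lies in $C^{\le0}$, hence in $\cT^{\le0}$. Therefore
$X^{\ge0}\in\cT^{\le0}\cap\cD^{\ge0}=\cE$. So $X$ is the cone of a morphism from a
complex in $C^{\le0}$ to an object of $\cE$. By Lemma~\ref{L:hom}(1) this morphism is
a chain map, and so $X\in\cL^{\le0}$. This proves $\cT=\cL$, and $\cD=\cR$ is dual.
\end{proof}

\section{$n$-tilting torsion classes}

From now on $n\ge2$; the case $n=1$ is dealt with in Remark~\ref{R:small}.

\begin{definition}(\cite[Def.~6.7]{Fi}).\label{D:class}
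Let $\cE$ be an extension closed subcategory of an abelian category $\cA$, with the
induced exact structure. We call $\cE$ \emph{$n$-resolving} if it generates $\cA$
(every object is a quotient of an object of $\cE$) and satisfies
\begin{enumerate}
\item[$(S_n)$] if $0\to A\to E_1\to\cdots\to E_n$ is exact in $\cA$ and all $E_i$ lie
in $\cE$, then $A\in\cE$.
\end{enumerate}
An \emph{$n$-cotilting torsion-free class} is an $n$-resolving subcategory with
pre-cokernels. Dually, an \emph{$n$-tilting torsion class} is an
\emph{$n$-coresolving} subcategory with pre-kernels.
\end{definition}

\begin{numero}{\bf Consequences of $(S_n)$.}\label{N:S}
Let $\cE\subseteq\cA$ be extension closed and satisfy $(S_n)$.
\begin{enumerate}
\item A complex in $\cE$ which is exact in $\cA$ has its cycles in $\cE$. So it is
acyclic in $\cE$, and the converse is clear.
\item An epimorphism $E\to F$ of $\cA$ with $E,F\in\cE$ is a deflation: apply $(S_n)$
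to $E\to F\to0\to\cdots$.
\item $\cE$ is projectively complete: for an idempotent $e$, apply $(S_n)$ to
$E\xrightarrow{e}E\xrightarrow{1-e}E\xrightarrow{e}\cdots$.
\end{enumerate}
\end{numero}

\begin{lemma}\label{L:dict}
Let $\cE$ be $n$-resolving in $\cA$.
\begin{enumerate}
\item A complex $K\xrightarrow{u}E\xrightarrow{f}F$ in $\cE$ is exact in $\cA$ if and
only if $u$ is a pre-kernel of $f$.
\item $\cE$ has pre-kernels and satisfies
\begin{enumerate}
\item[$(K_n)$] if a complex $E_1\to E_2\to\cdots\to E_n$ in $\cE$ is left exact at
$E_2,\dots,E_{n-1}$, then $E_1\to E_2$ has a kernel in $\cE$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the complex is exact, and let $j\colon X\to E$ in $\cE$ satisfy
$fj=0$. The projection $K\times_EX\to X$ is epic in $\cA$. Cover $K\times_EX$ by some
$M\in\cE$. Then $M\to X$ is a deflation by \ref{N:S}(2), so $u$ is a pre-kernel.
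Conversely, let $u$ be a pre-kernel and choose $j\colon X\to E$ in $\cE$ with image
$\Ker_\cA f$. From $jp=uk$ with $p$ epic in $\cA$ we get $\Ker_\cA f\subseteq\im_\cA u$.

(2) By (1), a cover of $\Ker_\cA f$ by an object of $\cE$ is a pre-kernel of $f$, and
$(K_n)$ follows from $(S_n)$.
\end{proof}

\begin{proposition}\label{P:der}
Let $\cE$ be $n$-resolving in $\cA$. The canonical functor $D(\cE)\to D(\cA)$ is an
equivalence, and it carries $\cL$ to the natural $t$-structure. In particular
$\cL\cH(\cE)\simeq\cA$.
\end{proposition}

\begin{proof}
Let $X$ be a complex in $\cA$, and choose epimorphisms $e^i\colon E^i\to X^i$ with
$E^i\in\cE$. Let $P$ be the contractible complex with $P^i=E^i\oplus E^{i-1}$ and
$d(x,y)=(0,x)$. The maps $(e^i,d_Xe^{i-1})$ define a short exact sequence of complexes
\[
0\to\Omega X\to P\to X\to0 .
\]
The map $\Cone(\Omega X\to P)\to X$ is a qis, and its source is isomorphic to
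$\Omega X[1]$ in $K(\cA)$. Repeating this $n$ times gives a qis $\Omega^nX[n]\to X$,
and the terms of $\Omega^nX$ lie in $\cE$ by $(S_n)$. By \ref{A:loc} and
\ref{N:S}(1), the functor $D(\cE)\to D(\cA)$ is an equivalence.

By Lemmas~\ref{L:orth} and \ref{L:dict}(1), a complex in $\cE$ lies in $\cL^{\ge1}$ if
and only if its cohomology in $\cA$ vanishes in degrees $\le0$. A $t$-structure is
determined by its co-aisle, so the second assertion follows.
\end{proof}

\section{$n$-quasi-abelian categories and $n$-tilting pairs}

\begin{definition}(\cite[Def.~6.6]{Fi}).
A projectively complete exact category is \emph{$n$-quasi-abelian} if it has
pre-kernels and pre-cokernels and satisfies $(K_n)$ or the dual condition
$(K_n^\circ)$.
\end{definition}

\begin{definition}(\cite[Def.~2.4]{Fi}).\label{D:pair}
A pair $(\cD,\cT)$ of $t$-structures on a triangulated category $\cC$ has \emph{gap at
most $n$} if
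\[
\cD^{\le-n}\subseteq\cT^{\le0}\subseteq\cD^{\le0},\quad\text{or equivalently}\quad
\cD^{\ge0}\subseteq\cT^{\ge0}\subseteq\cD^{\ge-n}.
\]
The two hearts then meet in $\cE:=\cH_\cD\cap\cH_\cT=\cT^{\le0}\cap\cD^{\ge0}$. The
pair is \emph{$n$-tilting} if in addition one of the following holds, all equivalences
being triangulated and restricting to the identity on $\cE$:
\begin{enumerate}
\item[(i)] the same class $\cN$ of complexes in $\cE$ is exact in $\cH_\cD$ and in
$\cH_\cT$, and $\cC$, $D(\cH_\cD)$ and $D(\cH_\cT)$ are all equivalent to
$K(\cE)/\cN$;
\item[(ii)] $\cC\simeq D(\cH_\cD)$ and $\cE$ cogenerates $\cH_\cD$;
\item[(iii)] $\cC\simeq D(\cH_\cT)$ and $\cE$ generates $\cH_\cT$.
\end{enumerate}
\end{definition}

The alternatives in each of these definitions are equivalent. We do not assume this;
it is proved below.

\begin{lemma}\label{L:shift}
If $(\cD,\cT)$ has gap at most $n$, then $\cE=\cH_\cD\cap\cH_\cT$ is extension closed
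in $\cH_\cT$ and satisfies $(S_n)$ there.
\end{lemma}

\begin{proof}
Both $\cT^{\le0}$ and $\cD^{\ge0}$ are closed under extensions. Split an exact sequence
as in $(S_n)$ into short exact sequences $0\to A_{k-1}\to E_k\to A_k\to0$ of $\cH_\cT$,
for $1\le k\le n$, with $A_0=A$. We have $A_n\in\cT^{\ge0}\subseteq\cD^{\ge-n}$. The
triangles $A_k[-1]\to A_{k-1}\to E_k\xrightarrow{+}$ give $A_k\in\cD^{\ge-k}$ by
descending induction. Hence $A\in\cT^{\le0}\cap\cD^{\ge0}=\cE$.
\end{proof}

\begin{theorem}\label{T:main}
For a projectively complete exact category $\cE$ the following are equivalent:
\begin{enumerate}
\item $\cE$, with its exact structure, is an $n$-cotilting torsion-free class in an
abelian category $\cA$;
\item $\cE$, with its exact structure, is an $n$-tilting torsion class in an abelian
category $\cA'$;
\item $\cE$ is $n$-quasi-abelian;
\item $\cE=\cH_\cD\cap\cH_\cT$ for an $n$-tilting pair $(\cD,\cT)$ on $D(\cE)$;
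\item $\cE=\cH_\cD\cap\cH_\cT$ for a pair $(\cD,\cT)$ on $D(\cE)$ of gap at most $n$.
\end{enumerate}
In that case $\cA\simeq\cL\cH(\cE)$, $\cA'\simeq\cR\cH(\cE)$ and $(\cD,\cT)=(\cR,\cL)$.
Moreover both $(K_n)$ and $(K_n^\circ)$ hold, as do all of {\rm(i)}, {\rm(ii)} and
{\rm(iii)}.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) is Lemma~\ref{L:dict}(2), and $\cA\simeq\cL\cH(\cE)$ is
Proposition~\ref{P:der}. The statements for (2) are dual, and (4)$\Rightarrow$(5) is
trivial.

\smallskip
(3)$\Rightarrow$(5). By duality we may assume $(K_n)$. Proposition~\ref{P:exist} and
its dual provide the $t$-structures $\cL$ and $\cR$. Lemma~\ref{L:orth} gives
$\cR^{\ge1}\subseteq\cL^{\ge1}$, and Lemma~\ref{L:hom}(2) gives
$\cL^{\le0}\cap\cR^{\ge0}=\cE$. It remains to show that
$\cL^{\ge1}\subseteq\cR^{\ge1-n}$.

Let $X\in\cL^{\ge1}$. It is left exact in degrees $\le0$, so $(K_n)$ applies to
$X^{2-n}\to\cdots\to X^1$, and $d_X^{2-n}$ has a kernel $Z$. The complex
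\[
Y=[\,Z\to X^{2-n}\to X^{3-n}\to\cdots]\in C^{\ge1-n}
\]
is again left exact in degrees $\le0$. Hence the cone of the natural map $X\to Y$ lies
in $\cL^{\ge0}$. This cone is homotopy equivalent to
$[\cdots\to X^{1-n}\to Z]\in C^{\le1-n}$, so it also lies in $\cL^{\le-1}$. It is
therefore zero, and $X\cong Y$.

\smallskip
(5)$\Rightarrow$(1), (2), (4). By Proposition~\ref{P:unique} we have
$(\cD,\cT)=(\cR,\cL)$. So any $A\in\cH_\cT$ is isomorphic to some $P\in C^{\le0}$. The
cone of $P^0\to P$ is $P^{\le-1}\in\cT^{\le-1}$, so $P^0\to A$ is epic in $\cH_\cT$.
Together with Lemma~\ref{L:shift}, this shows that $\cE$ is $n$-resolving in
$\cH_\cT$.

Let us check that $\cH_\cT$ induces the given exact structure. Take
$E'\xrightarrow{u}E\xrightarrow{v}E''$ in $\cE$ with $vu=0$. As
$\Hom_D(E'[1],E'')=0$, the obvious chain map $\Cone(u)\to E''$ is the only extension
of $v$ in $D(\cE)$. So $(u,v)$ is part of a distinguished triangle if and only if this
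map is a qis, that is, if and only if $[E'\to E\to E'']$ is acyclic. The first
condition says that $(u,v)$ is short exact in $\cH_\cT$, and the last that it is a
conflation.

Dually, $\cE$ is $n$-coresolving in $\cH_\cD$, with the same exact structure. By
Lemma~\ref{L:dict}(2) and its dual, $\cE$ has pre-kernels and pre-cokernels and
satisfies both $(K_n)$ and $(K_n^\circ)$. This gives (1) and (2). Finally
\ref{N:S}(1), Proposition~\ref{P:der} and their duals give (i), (ii) and (iii), and
hence (4).
\end{proof}

Nothing is gained by allowing other triangulated categories in (4).

\begin{corollary}\label{C:tilt}
Let $(\cD,\cT)$ be an $n$-tilting pair on a triangulated category $\cC$, and let
$\cE=\cH_\cD\cap\cH_\cT$. Then $\cE$ is $n$-quasi-abelian, and there is an equivalence
$\cC\simeq D(\cE)$ carrying $(\cD,\cT)$ to $(\cR,\cL)$. Conditions {\rm(i)},
{\rm(ii)} and {\rm(iii)} all hold; in particular $D(\cH_\cD)\simeq D(\cH_\cT)$.
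\end{corollary}

\begin{proof}
Both hearts induce on $\cE$ the exact structure given by the triangles with terms in
$\cE$, and $\cE$ is projectively complete by Lemma~\ref{L:shift} and \ref{N:S}(3).
There is an equivalence $\cC\simeq D(\cE)$ restricting to the identity on $\cE$: in
case (i) by \ref{N:S}(1), in case (iii) by Proposition~\ref{P:der}, and in case (ii)
by its dual. The transported pair satisfies condition (5) of the theorem.
\end{proof}

\begin{remark}\label{R:small}
Condition $(K_2)$ says that $\cE$ has kernels. So for $n=2$ the theorem also covers
the definitions of \cite[\S3]{Fi}, which ask for kernels and cokernels.

For $n=1$, let $(K_1)$ mean that every morphism has a kernel and that this kernel is an
inflation. The proof goes through with two additions. In Lemma~\ref{L:dict}, $(S_1)$
says that $\cE$ is closed under subobjects, which gives $(K_1)$. In
(3)$\Rightarrow$(5), the argument for $n=2$ gives
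$X\cong[Z\to X^0\to X^1\to\cdots]$, and this is isomorphic to
$[X^0/Z\to X^1\to\cdots]\in C^{\ge0}$. Now $(K_1)$ and $(K_1^\circ)$ together say that
$\cE$ is quasi-abelian and that all kernel-cokernel pairs are conflations. Also $\cE$
is a torsion class of $\cH_\cD$ in the usual sense, because the $\cT$-truncation
triangle of an object of $\cH_\cD$ has all its terms in $\cH_\cD$ when the gap is at
most $1$. We thus recover the theorem of \cite{Ru01} and \cite{BV}.
\end{remark}

\appendix

\section{Exact categories and $t$-structures}\label{App}

\begin{numero}{\bf Exact categories} (\cite{Bu}).\label{A:ex}
The distinguished kernel-cokernel pairs are called conflations, and their two maps
inflations and deflations. If $p\colon M\to Z$ is a deflation, then so is
$(a,p)\colon X\oplus M\to Z$ for any $a\colon X\to Z$. Indeed it is the composite of
$1_X\oplus p$, a pull-back of $p$, with $(a,1_Z)$, which is isomorphic to a projection.
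\end{numero}

\begin{numero}{\bf Derived categories} (\cite[Lem.~1.1, 1.2]{Ne}).
A complex $N$ is acyclic if it is spliced from conflations $Z^i\to N^i\to Z^{i+1}$.
For projectively complete $\cE$, the acyclic complexes form a thick subcategory of
$K(\cE)$, and $D(\cE)$ is the Verdier quotient. So a chain map is invertible in
$D(\cE)$ if and only if it is a qis, meaning that its cone is acyclic. Moreover
$\Hom_D(X,Y)$ is the colimit of the groups $\Hom_K(X',Y)$ over all qis $X'\to X$.
\end{numero}

\begin{numero}{\bf Localisation of a subcategory} (\cite[Prop.~10.2.7]{KS}).\label{A:loc}
Let $\cK'$ and $\cN$ be triangulated subcategories of a triangulated category $\cK$.
Suppose that every $X\in\cK$ receives a morphism $X'\to X$ with $X'\in\cK'$ and with
cone in $\cN$. Then $\cK'/(\cK'\cap\cN)\to\cK/\cN$ is an equivalence. This is immediate
from the calculus of fractions.
\end{numero}

\begin{numero}{\bf $t$-structures} (\cite[\S1.3]{BBD}).
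For a $t$-structure $\cT$ one has $\cT^{\le0}={}^{\perp}(\cT^{\ge1})$ and
$\cT^{\ge1}=(\cT^{\le0})^{\perp}$, so both classes are closed under extensions. The
heart $\cH_\cT$ is abelian, and its short exact sequences are given by the
distinguished triangles with all three terms in $\cH_\cT$. A morphism of $\cH_\cT$ is
epic if and only if its cone lies in $\cT^{\le-1}$.
\end{numero}

\end{document}
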